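\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\meas}{meas}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{On the zeros of zeta around its large values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effect of a large value of $\zeta$ on the nearby zeros can be measured by averaging with the weight $|\zeta(\frac12+it)|^{2k}$. Asymptotic results for such averages have so far been confined to $k=1,2$. Assuming the Riemann Hypothesis, we obtain them for every real $k>0$, at all but a bounded number of dyadic distances from $t$. Smoothed counts of zeros are Gaussian and show a deficit of exactly $k$ zeros, and the joint moments of zeta and its logarithmic derivative are explicit multiples of the $2k$-th moment. We also treat the set where $|\zeta(\frac12+it)|\ge(\log T)^k$. For $k\le2$ the Gaussian law for the zeros is unconditional.
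\end{abstract}

\maketitle

\section{Introduction}

Montgomery's pair correlation conjecture \cite{Montgomery} predicts the spacing of the zeros $\rho=\frac12+i\gamma$ of the Riemann zeta function. Goldston, Gonek and Montgomery \cite{GGM} showed that, on the Riemann Hypothesis (RH), it can be restated as
$$\int_T^{2T}\bigg|\frac{\zeta'}{\zeta}\Big(\frac12+\frac aL+it\Big)\bigg|^2dt\sim\frac{1-e^{-2a}}{4a^2}\,TL^2\qquad\text{for every }a>0.$$
Here and throughout, $T$ is large and $L=\log T$.

Fazzari \cite{F1} asked how the zeros are distributed around the points where $|\zeta|$ is about $L^k$. These points dominate the $2k$-th moment \cite{Sound}, so one is led to
$$M_k(T):=\int_T^{2T}|\zeta(\tfrac12+it)|^{2k}dt,\qquad d\mu_k(t):=\frac{|\zeta(\frac12+it)|^{2k}}{M_k(T)}\,dt\quad(T\le t\le 2T),$$
and to the joint moments
$$I_{k,h}(a;T):=\int_T^{2T}\bigg|\frac{\zeta'}{\zeta}\Big(\frac12+\frac aL+it\Big)\bigg|^{2h}|\zeta(\tfrac12+it)|^{2k}dt .$$
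For $k=h=1$ he derived from the ratios conjecture the prediction
\begin{equation}\label{prediction}
\frac{I_{1,1}(a;T)}{L^2M_1(T)}\longrightarrow\frac{5a-8+12e^{-a}-(a+4)e^{-2a}}{4a^3},
\end{equation}
and proved on RH upper and lower bounds that meet as $a\to0$.

In \cite{F2} he also conjectured a formula for the one-level density of the zeros with respect to $\mu_k$, for $k\in\mathbb N$. This is known for $k=1$, and for $k=2$ with Fourier support in $(-\frac12,\frac12)$; see Gonek \cite{Gonek}, Bettin and Fazzari \cite{BF}, and \cite{SS} for weights off the critical line. These results, like the weighted central limit theorems of \cite{F3}, rest on asymptotic formulae for second and fourth moments. For other $k>0$ no asymptotic formula is known even for $M_k(T)$, and the available results concern orders of magnitude \cite{Harper,HRS,HS,CH}.

In this paper we show that weighted averages can be evaluated without knowing $M_k(T)$, at the cost of a bounded number of exceptional scales. Let
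$$\mathcal I_j:=[e^j,e^{j+1}],\qquad 0\le j\le\log L,$$
so that the distances $a/L$ with $a\in\bigcup_j\mathcal I_j$ run from $1/L$ to a constant.

\begin{thm}\label{thmmoments}
Assume RH. Let $k>0$ and $h\ge\frac12$ be real, put
$$c(k,h):=4^{-h}\,\Gamma(1+h)\,{}_1F_1(-h;1;-4k^2),$$
and define $\mathcal E(a;T)$ by
$$I_{k,h}(a;T)=\big(c(k,h)+\mathcal E(a;T)\big)\Big(\frac La\Big)^{2h}M_k(T).$$
Then, uniformly in $T$,
$$\sum_{0\le j\le\log L}\ \sup_{a\in\mathcal I_j}|\mathcal E(a;T)|^2\ll_{k,h}1 .$$
\end{thm}

Thus $|\mathcal E|\le\varepsilon$ on all but $O(\varepsilon^{-2})$ of the roughly $\log\log T$ intervals $\mathcal I_j$. We have $c(k,1)=k^2+\frac14$. For $k=1$ this is the coefficient in the decay $5/(4a^2)$ of \eqref{prediction}. Constants of the same shape were found by Najnudel and Wei \cite{NW} in a different regime, where both factors lie on a fixed line $\Rp s=\sigma>\frac12$ and $\sigma\to\frac12$ after $T\to\infty$.

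We now turn to the zeros. Fix a real function $\phi$ whose Fourier transform $\hat\phi(u)=\int\phi(x)e^{-2\pi iux}dx$ is smooth and compactly supported. The support may be arbitrarily large. Set
$$\Delta_\phi(t;a):=\sum_\gamma\phi\Big(\frac{(\gamma-t)L}{2\pi a}\Big)-a\,\frac{\log(t/2\pi)}{L}\int_\R\phi(x)\,dx.$$
This is the excess of zeros within about $a$ mean spacings of $t$. Without RH, $\gamma=-i(\rho-\frac12)$ may be complex, as in \cite{HR,BF}, but $\Delta_\phi$ is still real. Let $\G_\phi$ be a Gaussian variable with
$$\text{mean}\ \ -k\phi(0)\qquad\text{and variance}\ \ \int_\R|u||\hat\phi(u)|^2du.$$
For the unweighted measure, that is for $k=0$, the convergence of $\Delta_\phi$ to $\G_\phi$ at mesoscopic scales is due to Bourgade and Kuan \cite{BK} and Rodgers \cite{Rodgers}. For a probability measure $\nu$ on $[T,2T]$ put
$$d_\nu(a):=\sup_\Phi\bigg|\int\Phi(\Delta_\phi(t;a))\,d\nu(t)-\E\,\Phi(\G_\phi)\bigg|,$$
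the supremum being over $1$-Lipschitz functions with $|\Phi|\le1$. Our main result is the following.

\begin{thm}\label{thmzeros}
Let $k>0$ be real, and if $k>2$ assume RH. For every $K\ge1$ and every probability measure $\nu\le K\mu_k$, we have
$$\sum_{0\le j\le\log L}\ \sup_{a\in\mathcal I_j}d_\nu(a)^2\ll_{k,\phi}1+\log K .$$
\end{thm}

The case $\nu=\mu_k$ says that a large value removes $k$ zeros and leaves the fluctuations unchanged. The uniformity in $\nu$ lets us replace the weight by the large values themselves. Arguin and Creighton \cite{AC} proved, unconditionally and for all $k>0$, that
\begin{equation}\label{level}
\mathcal L_k:=\{t\in[T,2T]:|\zeta(\tfrac12+it)|\ge L^k\}\quad\text{satisfies}\quad\meas\mathcal L_k\gg_k\frac{TL^{-k^2}}{\sqrt{\log L}} .
\end{equation}

\begin{cor}\label{corlevel}
Let $k>0$, and if $k>2$ assume RH.
\begin{enumerate}
\item If $\nu$ is the uniform probability measure on $\mathcal L_k$, the sum in Theorem \ref{thmzeros} is $\ll_{k,\phi}\log\log\log T$.
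\item Let $\eta>0$, and let $\Phi$ be $1$-Lipschitz with $|\Phi|\le1$. There is $\delta=\delta(k,\phi,\eta)>0$ such that
$$\bigg|\frac1{\log L}\sum_{0\le j\le\log L}\Phi(\Delta_\phi(t;e^j))-\E\,\Phi(\G_\phi)\bigg|\le\eta$$
for all $t\in\mathcal L_k$ outside a set of measure $O(TL^{-k^2-\delta})$.
\end{enumerate}
\end{cor}

So the exponent $k$ can be read off from the zeros around almost every individual large value. Finally, we consider the weighted one-level density. This is the measure $W_{k,T}$ on $\R$ given, on RH, by
$$\int f\,dW_{k,T}:=\int\sum_\gamma f\Big(\frac{(\gamma-t)L}{2\pi}\Big)d\mu_k(t).$$
Its limits obey an exact sum rule, with no exceptional scales.

\begin{thm}\label{thmdensity}
Assume RH and let $k>0$. For every integer $m\ge1$,
\begin{equation}\label{zeromoments}
\sum_{0\le j\le\log L}\ \sup_{a\in\mathcal I_j}\bigg|\int\Delta_\phi(t;a)^m\,d\mu_k(t)-\E\,\G_\phi^m\bigg|^2\ll_{k,\phi,m}1 .
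\end{equation}
Every sequence $T\to\infty$ has a subsequence along which $W_{k,T}$ converges as a tempered distribution, and every such limit $W$ satisfies
$$\lim_{a\to\infty}\int_\R\phi(x/a)\,\big(dW(x)-dx\big)=-k\phi(0).$$
\end{thm}

This agrees with the two known cases, where $W-1$ has integral $-1$ and $-2$ respectively. We stress what is not proved. We obtain neither \eqref{prediction} nor the density conjecture at a prescribed $a$, and our argument does not locate the exceptional scales.

The paper has two parts. In Section \ref{SectionUpper} we show that $\mu_k$ is dominated, on short trigonometric polynomials in the $p^{it}$, by a tilted random Euler product. This is an adaptation of the methods of Soundararajan \cite{Sound} and Harper \cite{Harper}, and for $k\le2$ of Heap, Radziwi\l\l{} and Soundararajan \cite{HRS}. A related use of tilted Gaussian behaviour, for the tails of $\log|\zeta|$, appears in \cite{HH}.

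The domination loses a constant factor, but it loses it only once. In Section \ref{SectionAsymptotic} we exploit this: different scales depend on essentially different primes, so a bias at many scales would cost more than a constant. The argument is in the spirit of Tao's entropy decrement \cite{Tao}, and Theorem \ref{thmzeros} has the form of Talagrand's transport inequality \cite{Talagrand}.

\section{Upper bound}\label{SectionUpper}

Let $X_p$, for $p$ prime, be independent and uniform on the unit circle. We denote expectation by $\E$, and let $X(n)$ be the completely multiplicative extension. A \emph{polynomial of length at most $N$} is a sum
$$Q=\sum_{m,n\le N,\ (m,n)=1}q(m,n)X(m)\overline{X(n)},$$
and $Q(t)$ is its value at $X_p=p^{-it}$. Lengths multiply under products. The frequencies $\log(m/n)$ are $\gg N^{-2}$ apart, so the mean value theorem \cite{MV} gives
\begin{equation}\label{mvt}
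\int_T^{2T}|Q(t)|^2dt\ll T\,\E|Q|^2\qquad(N\le T^{1/4}).
\end{equation}
We write $\E_k$ for expectation when the $X_p$ are independent with densities proportional to $\exp(2k\Rp X_p/\sqrt p)$. The norms of $L^r(\mu_k)$ and $L^r(\E_k)$ are denoted by $\|\cdot\|_r$ and $\tn\cdot_r$. All constants may depend on $k$.

\begin{prop}\label{upperbound}
Let $k>0$, and if $k>2$ assume RH. For every polynomial $Q$ of length at most $T^{1/200}$,
$$\int_T^{2T}|Q(t)|^2|\zeta(\tfrac12+it)|^{2k}dt\ll TL^{k^2}\tn Q_4^2 .$$
\end{prop}

Heap and Soundararajan \cite{HS} proved that $M_k(T)\gg TL^{k^2}$ for all $k>0$. Applying the proposition to $Q^r$, we therefore get for every integer $r\ge1$
\begin{equation}\label{domination}
\|Q\|_r\le\|Q\|_{2r}\ll\tn Q_{4r}\qquad\text{if $Q$ has length at most }T^{1/(200r)},
\end{equation}
with a constant independent of $r$.

To prove the proposition we split the primes into blocks. Let $c=c(k)>0$ be small, put $J=\lfloor\log(cL)\rfloor$, and for $0\le j\le J$ set
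$$\theta_j=ce^{j-J},\quad T_j=T^{\theta_j},\quad K_j=\theta_j^{-3/4},\quad\ell_j=\lceil(6k+14)K_j\rceil,\quad m_j=\Big\lfloor\frac1{1000\,\theta_j}\Big\rfloor.$$
Note that $e\le T_0<e^e$. Let $\mathcal P_0$ be the set of primes up to $T_0$, and $\mathcal P_i$ the set of primes in $(T_{i-1},T_i]$. Given weights $w_l(p),v_l(p)\in[0,1]$, to be chosen later, let
$$G_{i,l}:=\Rp\sum_{p\in\mathcal P_i}\Big(\frac{w_l(p)X_p}{\sqrt p}+\frac{v_l(p)X_p^2}{2p}\Big)\qquad(0\le i\le l\le J).$$
Since $\sum_{p\in\mathcal P_i}1/p\ll1$, Hoeffding's inequality gives
\begin{equation}\label{blocks}
\E\,e^{u|G_{i,l}|}\ll e^{Cu^2}\quad(u\ge0),\qquad\E\,G_{i,l}^{2n}\le(Cn)^n .
\end{equation}
The truncated exponential $E_\ell(y)=\sum_{n\le\ell}y^n/n!$ satisfies
\begin{equation}\label{truncation}
|E_\ell(y)-e^y|\le2^{-\ell}e^{2|y|}.
\end{equation}
Call $(j,l)$ \emph{admissible} if $0\le j<l\le J$ or $j=l=J$. For $\kappa\in\{k,k-2\}$ define
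$$R_{j,l}^{\kappa}:=\Big(\frac{G_{j+1,l}}{K_{j+1}}\Big)^{m_{j+1}}\prod_{i\le j}E_{\ell_i}(\kappa G_{i,j}),$$
omitting the first factor when $j=J$. If $c$ is small enough, this real polynomial has length at most $T^{1/200}$, because $2\theta_{j+1}m_{j+1}\le\frac1{500}$ and $\sum_i\theta_i\ell_i\ll c^{1/4}$.

\begin{lemma}\label{lemmapointwise}
For every $t$ there is an admissible pair $(j,l)$ such that, for both values of $\kappa$,
$$\exp\Big(\kappa\sum_{i\le j}G_{i,j}(t)\Big)\ll|R^\kappa_{j,l}(t)|.$$
\end{lemma}

\begin{proof}
Take the largest $j$ such that $|G_{i,l}(t)|\le K_i$ whenever $i\le j$ and $i\le l\le J$. It exists, as $G_{0,l}\ll1$ and $K_0\asymp L^{3/4}$. For $i\le j$, \eqref{truncation} and the choice of $\ell_i$ give
$$E_{\ell_i}(\kappa G_{i,j}(t))\ge(1-e^{-K_i})\,e^{\kappa G_{i,j}(t)},$$
and $\prod_i(1-e^{-K_i})\gg1$. If $j<J$, choose $l>j$ with $|G_{j+1,l}(t)|>K_{j+1}$.
\end{proof}

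\begin{lemma}\label{lemmamodel}
Let $H=\exp\Rp\sum_{p\le T}(u_pX_p/\sqrt p+u_p'X_p^2/p)$ with $u_p,u_p'\ll1$. Then
$$\E\big[H\,(R^\kappa_{j,l})^4\big]\ll\epsilon_j^2\exp\bigg(\sum_{p\le T_j}\frac{|u_p+4\kappa w_j(p)|^2}{4p}+\sum_{T_j<p\le T}\frac{|u_p|^2}{4p}\bigg),$$
where $\epsilon_J=1$ and $\epsilon_j=(C\theta_{j+1}^{1/2})^{m_{j+1}}$ for $j<J$. Moreover, for each fixed $A$,
\begin{equation}\label{summable}
\sum_{(j,l)\ \mathrm{admissible}}e^{A/\theta_j}\epsilon_j\ll_A1 .
\end{equation}
\end{lemma}

\begin{proof}
The expectation factors over the blocks. For bounded $u,u'$ we have
$$\E\exp\Rp\Big(\frac{uX_p}{\sqrt p}+\frac{u'X_p^2}p\Big)=1+\frac{|u|^2}{4p}+O(p^{-3/2}).$$
Let $H_i$ be the factor of $H$ coming from $\mathcal P_i$. Its moments of each fixed order are bounded. For $i\le j$, \eqref{blocks} and \eqref{truncation} give
\begin{align*}
\E\big[H_iE_{\ell_i}(\kappa G_{i,j})^4\big]&=\E\big[H_ie^{4\kappa G_{i,j}}\big]+O(2^{-\ell_i})\\
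&\le(1+O(2^{-\ell_i}))\exp\sum_{p\in\mathcal P_i}\Big(\frac{|u_p+4\kappa w_j(p)|^2}{4p}+\frac C{p^{3/2}}\Big).
\end{align*}
Also $\sum_i2^{-\ell_i}\ll1$. By Cauchy--Schwarz and \eqref{blocks}, the block $j+1$ contributes $\ll(Cm_{j+1}/K_{j+1}^2)^{2m_{j+1}}\le\epsilon_j^2$. The remaining primes are covered by the first display.

For \eqref{summable}, note that the pairs with $J-j=n$ contribute at most $(n+1)\exp(O_A(e^n)-c'ne^n)$, for some $c'>0$.
\end{proof}

The next lemma replaces RH when $k\le2$. For $z\in\mathbb C^4$ put
$$U_z:=\prod_{p\le T}\ \prod_{i=1,2}\Big(1-\frac{X_p}{p^{1/2+z_i}}\Big)^{-1}\prod_{i=3,4}\Big(1-\frac{\overline{X_p}}{p^{1/2+z_i}}\Big)^{-1}.$$

\begin{lemma}\label{lemmafourth}
If $A$ is a polynomial of length at most $T^{1/100}$, then
$$\int_T^{2T}|A(t)|^2|\zeta(\tfrac12+it)|^4dt\ll T\max_{|z_i|\le81/L}\E\big[|U_z||A|^2\big]+T^{9/10}\,\E|A|^2 .$$
\end{lemma}

\begin{proof}
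Fix a smooth majorant $\Psi\ge0$ of the indicator of $[1,2]$, compactly supported in $(0,\infty)$. We use the twisted fourth moment \cite{HY,BBLR} in the form \cite[Proposition 1.6]{BF}. For coprime $m,n\le T^{1/50}$ and $z_i\ll1/L$, it evaluates
$$\int\prod_{i=1,2}\zeta(\tfrac12+z_i+it)\prod_{i=3,4}\zeta(\tfrac12+z_i-it)\,\Big(\frac mn\Big)^{-it}\Psi\Big(\frac tT\Big)dt$$
up to $O(T^{4/5})$ as a sum of six terms. Each of them is
$$\Theta(z)\,\mathcal A(z')\,\frac{\E[U_{z'}X(m)\overline{X(n)}]}{\E\,U_{z'}},\qquad\mathcal A(z)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+z_i+z_j)}{\zeta(2+z_1+z_2+z_3+z_4)}.$$
Here $z'$ is a signed permutation of $z$, and $\Theta(z)\ll T$ does not depend on $m,n$. The quotient of expectations is the finite Euler product of \cite{BF} divided by $\sqrt{mn}$, as one sees by expanding the factors at $p\mid mn$.

The polynomial $|A|^2$ has at most $T^{1/25}$ coefficients, each of modulus at most $\E|A|^2$. We sum the formula against them, and by the maximum principle we bound the integral at $z=0$ by its maximum on $|z_i|=3^i/L$. There $\mathcal A(z')\ll L^4$. Also $|\E\,U_{z'}|\asymp L^4$ by Mertens' theorem, since $\E\,U_{z'}$ is the Euler product of $\mathcal A(z')$ truncated at $T$. The lemma follows.
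\end{proof}

\begin{proof}[Proof of Proposition \ref{upperbound}]
Let $\Omega=\exp(2k\sum_{p\le T}\Rp X_p/\sqrt p)$, so that $\E\,\Omega\ll L^{k^2}$. For any $F\ge0$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
\E[F|Q|^2]\le\E[F^2/\Omega]^{1/2}\,\E[\Omega|Q|^4]^{1/2}\ll L^{k^2/2}\,\E[F^2/\Omega]^{1/2}\,\tn Q_4^2 .
\end{equation}

First assume RH. Soundararajan's inequality, in the form \cite[Proposition 1]{Harper}, states that for $2\le x\le T^2$ and $t\in[T,2T]$ the quantity $\log|\zeta(\frac12+it)|$ is at most
$$\Rp\bigg(\sum_{p\le x}\frac{1}{p^{1/2+1/\log x+it}}\frac{\log(x/p)}{\log x}+\sum_{p\le\min(\sqrt x,L)}\frac1{2p^{1+2it}}\bigg)+\frac L{\log x}+O(1).$$
We choose $w_l,v_l$ to be the weights occurring here when $x=T_l$. By Lemma \ref{lemmapointwise},
$$|\zeta(\tfrac12+it)|^{2k}\ll\sum_{(j,l)}e^{2k/\theta_j}R^k_{j,l}(t)^2 .$$
Since $|4kw_j(p)-2k|\le2k$, Lemma \ref{lemmamodel} gives $\E[(R^k_{j,l})^4/\Omega]\ll\epsilon_j^2L^{k^2}$. Hence \eqref{mvt} and \eqref{CS} yield
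\begin{equation}\label{oneterm}
\int_T^{2T}R^k_{j,l}(t)^2|Q(t)|^2dt\ll\epsilon_j\,TL^{k^2}\tn Q_4^2,
\end{equation}
and we conclude by \eqref{summable}.

Now let $k\le2$, without RH, and choose $w_l=1$, $v_l=0$. For real $S$ we have $|\zeta|^{2k}\le e^{2kS}+|\zeta|^4e^{2(k-2)S}$. So Lemma \ref{lemmapointwise} gives
$$|\zeta(\tfrac12+it)|^{2k}\ll\sum_{(j,l)}\Big(R^k_{j,l}(t)^2+|\zeta(\tfrac12+it)|^4R^{k-2}_{j,l}(t)^2\Big).$$
The first terms are handled by \eqref{oneterm}. To the others we apply Lemma \ref{lemmafourth} with $A=R^{k-2}_{j,l}Q$.

Up to a bounded factor, $|U_z|^2/\Omega$ has the shape of $H$ in Lemma \ref{lemmamodel}, with $u_p=8-2k+O(\log p/L)$. As $u_p+4(k-2)=2k+O(\log p/L)$, we obtain
$$\E\big[|U_z|^2(R^{k-2}_{j,l})^4/\Omega\big]\ll\epsilon_j^2\,\theta_j^{-O(1)}L^{k^2},\qquad\E\big[(R^{k-2}_{j,l})^4/\Omega\big]\ll\epsilon_j^2L^{O(1)}.$$
By \eqref{CS}, the pair $(j,l)$ contributes $\ll\epsilon_j\theta_j^{-O(1)}TL^{k^2}\tn Q_4^2$, and \eqref{summable} again finishes the proof.
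\end{proof}

\section{Asymptotic formulae}\label{SectionAsymptotic}

Throughout this section $\alpha=a/L$ and $1\le a\le eL$. We treat two statistics at once. Let $V(t;a)$ be either $\Delta_\phi(t;a)\in\R$ or
$$Z(t;a):=\alpha\,\frac{\zeta'}{\zeta}(\tfrac12+\alpha+it)\in\mathbb C=\R^2 .$$
We assume RH if $k>2$ or if $V=Z$. In the first case let $\G=\G_\phi$. In the second let $\G=-k+\frac12\mathcal N$, where $\mathcal N$ is a standard complex Gaussian, with $\E|\mathcal N|^2=1$.

Fix an integer $B\ge0$. Let $\mathcal F_B$ be the class of real functions with $\Phi(0)=0$ and
$$|\Phi(y)-\Phi(y')|\le|y-y'|\,(1+|y|+|y'|)^B .$$
Constants may now depend on $k,\phi,B$, but not on the exponents $r$ and $q$ below. All our results follow from an inequality of Khintchine type.

\begin{prop}\label{khintchine}
There is a constant $C_0>0$ with the following property. For every integer $r\ge2$, and all $a_j\in\mathcal I_j$, $\Phi_j\in\mathcal F_B$ and $c_j\in\R$,
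$$\bigg\|\sum_{C_0\log r\le j\le\log L}c_j\Big(\Phi_j(V(\cdot\,;a_j))-\E\,\Phi_j(\G)\Big)\bigg\|_r\ll r^{(B+1)/2}\Big(\sum_jc_j^2\Big)^{1/2}.$$
\end{prop}

We first pass to primes. Put $\psi(u)=-2u\hat\phi(u)$ if $V=\Delta_\phi$, and $\psi(u)=(-ue^{-u},\,iue^{-u})$ if $V=Z$. Taking real parts coordinatewise, define
$$Y_a:=\sum_{p\le x}\frac{\Rp(\psi(\alpha\log p)X_p)}{\sqrt p},\qquad x:=T^{1/\sqrt a}.$$
We have $|\psi(u)|\ll\lambda(u):=\min(u,1/u)$. If $g(u)/u$ is integrable, bounded and of bounded variation, then partial summation from $\sum_{p\le y}\log p/p=\log y+O(1)$ gives
\begin{equation}\label{mertens}
\sum_{p\le y}\frac{g(\alpha\log p)}p=\int_0^{\alpha\log y}g(u)\frac{du}u+O_g(\alpha).
\end{equation}
In particular $\sum_p\lambda(\alpha\log p)/p\ll1$. Next,
\begin{equation}\label{tilt}
\E_kX_p=\frac k{\sqrt p}+O(p^{-3/2}),\qquad\E_kX_p^2\ll\frac1p,
\end{equation}
so by Hoeffding's inequality, for $n=1,2$ and $q\ge1$,
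\begin{equation}\label{hoeffding}
\tn{\textstyle\sum_pb_pX_p^n}_q\ll\sum_p\frac{|b_p|}{p^{n/2}}+\sqrt q\,\Big(\sum_p|b_p|^2\Big)^{1/2}.
\end{equation}
It follows that $\tn{Y_a}_q\ll\sqrt q$.

\begin{lemma}\label{lemmaprimes}
There is $C_1$ such that, for integers $r\ge1$ and $a\ge C_1r^2$,
$$\|Y_a\|_r\ll\sqrt r,\qquad\|V(\cdot\,;a)-Y_a\|_r\ll\sqrt r\,(a^{-1}+\alpha).$$
\end{lemma}

\begin{proof}
If $C_1$ is large, \eqref{domination} applies to all polynomials of length at most $x^2$. This gives the first bound. Together with \eqref{hoeffding}, it also shows that for $|\beta(n)|\le\Lambda(n)$
\begin{equation}\label{sums}
\bigg\|\sum_{n\le x^2}\frac{\beta(n)}{n^{1/2+it}}\bigg\|_r\ll\begin{cases}\sqrt r\,\log x&\text{always,}\\ \sqrt r&\text{if $\beta$ vanishes on primes.}\end{cases}
\end{equation}
Cubes and higher powers have been bounded trivially here.

Let $V=\Delta_\phi$, with $\hat\phi$ supported in $[-A,A]$. The explicit formula \cite[Lemma 2.1]{HR} and Stirling's formula give, unconditionally,
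$$\Delta_\phi(t;a)=-2\alpha\Rp\sum_n\frac{\Lambda(n)}{n^{1/2+it}}\,\hat\phi(\alpha\log n)+O(\alpha).$$
Indeed, for $a\ge A$ the two polar terms are $\ll T^{A/(2a)}(\alpha/T)^2\ll\alpha$. For $a\ge A^2$ only $n\le x$ occur. The primes give $Y_a(t)$, and the rest has norm $\ll\sqrt r\,\alpha$ by \eqref{sums}.

Let $V=Z$. We use Selberg's formula \cite[\S14.21]{Titchmarsh}. On RH, for $4\le x\le t^2$ and $\sigma\ge\sigma_1:=\frac12+1/\log x$,
$$\frac{\zeta'}\zeta(\sigma+it)=-\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\bigg(x^{1/2-\sigma}\Big(\Big|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\Big|+\log t\Big)\bigg),$$
where $0\le\Lambda_x\le\Lambda$ and $\Lambda_x(n)=\Lambda(n)$ for $n\le x$. We take $\sigma=\frac12+\alpha$, so that $x^{1/2-\sigma}=e^{-\sqrt a}$, and multiply by $\alpha$. The primes $p\le x$ give $Y_a(t)$. By \eqref{sums}, the higher prime powers contribute $\ll\sqrt r\,\alpha$ in norm. The primes $p>x$ and the error term contribute $\ll\sqrt r\,ae^{-\sqrt a}\ll\sqrt r/a$.
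\end{proof}

Next we smooth the test functions. Fix a real Schwartz function $\chi$ on $\R$ or $\R^2$ with integral $1$ and compactly supported Fourier transform. For $\Phi\in\mathcal F_B$ and $0<\varepsilon\le1$ set $\Phi^\varepsilon(y)=\int\Phi(y-\varepsilon z)\chi(z)\,dz$.

For a unit vector $v$, integration by parts in the Fourier inversion formula shows that $|\partial_v^n\chi(z)|\ll C^n(1+|z|)^{-B-4}$. Hence, uniformly in $n\ge0$,
\begin{equation}\label{smoothing}
|\Phi(y)-\Phi^\varepsilon(y)|\ll\varepsilon(1+|y|)^B,\qquad|\partial_v^n\Phi^\varepsilon(y)|\ll(C/\varepsilon)^n(1+|y|)^{B+1}.
\end{equation}

\begin{lemma}\label{lemmagaussian}
For $\Phi\in\mathcal F_B$ we have $\E_k\Phi(Y_a)-\E\,\Phi(\G)\ll(a^{-1}+\alpha)^{1/2}$.
\end{lemma}

\begin{proof}
The summands of $Y_a$ are independent and $\ll\alpha\log p/\sqrt p$. We replace them one at a time by Gaussians with the same mean and covariance. All intermediate sums have bounded moments of each fixed order. By Taylor's formula and \eqref{smoothing}, $\E_k\Phi^\varepsilon(Y_a)$ changes in total by
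$$\ll\varepsilon^{-3}\sum_p\frac{(\alpha\log p)^3}{p^{3/2}}\ll\varepsilon^{-3}\alpha^3 .$$
With $\varepsilon=(\alpha/e)^{1/2}$ we get $\E_k\Phi(Y_a)=\E\,\Phi(\G')+O(\alpha^{1/2})$, where $\G'$ is Gaussian with the mean and covariance of $Y_a$.

By \eqref{mertens} and \eqref{tilt}, this mean and covariance are, up to $O(a^{-1}+\alpha)$,
$$k\int_0^\infty\Rp\psi(u)\frac{du}u\qquad\text{and}\qquad\frac12\int_0^\infty\Rp\big(\psi_i(u)\overline{\psi_l(u)}\big)\frac{du}u .$$
For $V=\Delta_\phi$ they equal $-k\phi(0)$ and $\int_\R|u||\hat\phi(u)|^2du$. For $V=Z$ they equal $(-k,0)$ and $\frac18\delta_{il}$. In both cases these are the parameters of $\G$. Finally we couple $\G$ and $\G'$ through the square roots of their covariance matrices, and use $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$.
\end{proof}

The next lemma expresses the near independence of different scales.

\begin{lemma}\label{lemmascales}
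Let $F=\sum_jc_j\Phi_j(Y_{a_j})$, with $a_j\in\mathcal I_j$ and $\Phi_j\in\mathcal F_B$. For $q\ge2$,
$$\tn{F-\E_kF}_q\ll q^{(B+1)/2}\Big(\sum_jc_j^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $D_p$ be the largest change in $F$ that can be caused by altering $X_p$ alone. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives
$$\tn{F-\E_kF}_q\ll\sqrt q\;\tn{\big({\textstyle\sum_p}D_p^2\big)^{1/2}}_q .$$
Put $\lambda_{j,p}=\lambda(a_j\log p/L)$ and $\xi_j=|c_j|(1+|Y_{a_j}|)^B$. Then $D_p\ll p^{-1/2}\sum_j\xi_j\lambda_{j,p}$. As the $a_j$ grow geometrically, $\sum_j\lambda_{j,p}\ll1$. So Cauchy--Schwarz and \eqref{mertens} yield
$$\sum_pD_p^2\ll\sum_j\xi_j^2\sum_p\frac{\lambda_{j,p}}p\ll\sum_j\xi_j^2 .$$
The claim follows from Minkowski's inequality, since $\tn{\xi_j}_q\ll q^{B/2}|c_j|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{khintchine}]
Write $V_j=V(\cdot\,;a_j)$, $Y_j=Y_{a_j}$ and $\eta_j=1/j+(e^j/L)^{1/2}$. Over the range of summation we have $j\ge1$ and $\sum_j\eta_j^2\ll1$. If $C_0$ is large, Lemma \ref{lemmaprimes} applies with exponent $2r(B+1)$, and H\"older's inequality gives
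\begin{equation}\label{step1}
\|\Phi_j(V_j)-\Phi_j(Y_j)\|_r\ll r^{(B+1)/2}\eta_j .
\end{equation}

We now replace $\Phi_j$ by a polynomial. Let $n=2\lceil C_2rj^2\rceil$, with $C_2$ a large constant. Let $P_j$ be the Taylor polynomial of degree $n-1$ at the origin of $\Phi_j^\varepsilon$, with $\varepsilon=1/j$. By \eqref{smoothing},
$$|\Phi_j(y)-P_j(y)|\ll N_j(y):=\frac{(1+|y|^2)^B}j+\frac{(Cj)^n}{n!}(1+|y|^2)^{n/2+B+1},$$
where the first term may be replaced by $(1+|y|)^B/j$.

Both $P_j(Y_j)$ and the second term of $N_j(Y_j)$ are polynomials in the $X_p$ and $\overline{X_p}$ of length $T^{O(rj^2e^{-j/2})}$. This is at most $T^{1/(200r)}$ when $j\ge C_0\log r$ and $C_0$ is large in terms of $C_2$.

Since $\tn{Y_j}_q\ll\sqrt q$ and $r\le n$, the norm $\tn\cdot_{4r}$ of that second term is
$$\ll\frac{(Cj)^n(rn)^{n/2+B+1}}{n!}\ll\big(Cj\sqrt{r/n}\big)^nn^{2B+2}\ll\frac1j,$$
provided $C_2$ is large. By \eqref{domination} the same bound holds for its norm $\|\cdot\|_r$. The term $(1+|Y_j|)^B/j$ is $\ll r^{B/2}/j$ in both norms, by \eqref{hoeffding} and Lemma \ref{lemmaprimes}. Therefore
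\begin{equation}\label{step2}
\|\Phi_j(Y_j)-P_j(Y_j)\|_r+\tn{\Phi_j(Y_j)-P_j(Y_j)}_{4r}\ll r^{B/2}\eta_j .
\end{equation}

Let $Q=\sum_jc_j(P_j(Y_j)-\E\,\Phi_j(\G))$. It has length at most $T^{1/(200r)}$. By \eqref{step1} and \eqref{step2}, the norm in the proposition is at most $\|Q\|_r+O(r^{(B+1)/2}\sum_j|c_j|\eta_j)$. We apply \eqref{domination} once, to the whole of $Q$. Then \eqref{step2} and Lemma \ref{lemmagaussian} give
$$\|Q\|_r\ll\tn Q_{4r}\ll\tn{\textstyle\sum_jc_j\big(\Phi_j(Y_j)-\E_k\Phi_j(Y_j)\big)}_{4r}+r^{B/2}\sum_j|c_j|\eta_j .$$
Lemma \ref{lemmascales} and Cauchy--Schwarz complete the proof.
\end{proof}

The proposition leaves out the first few scales. For unbounded test functions we need a crude estimate there.

\begin{lemma}\label{lemmabounded}
Assume RH, and fix $b\ge1$ and an integer $r\ge1$. Uniformly for $1\le a\le b$,
$$\|V(\cdot\,;a)\|_r+\Big\|\sum_\gamma\frac1{1+(\gamma-t)^2L^2}\Big\|_r\ll_{b,r}1 .$$
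\end{lemma}

\begin{proof}
Increasing $b$ if necessary, we have $\|Z(\cdot\,;b)\|_r\ll1$ by Lemma \ref{lemmaprimes}. Let $s=\frac12+\frac aL+it$ and $s_1=\frac12+\frac bL+it$. The Hadamard product and Stirling's formula give
$$\sum_\rho\frac{b/L}{|s_1-\rho|^2}=\Rp\frac{\zeta'}\zeta(s_1)+O(L),\qquad\frac{\zeta'}\zeta(s)-\frac{\zeta'}\zeta(s_1)=\sum_\rho\frac{s_1-s}{(s-\rho)(s_1-\rho)}+O(1).$$
The first identity bounds the sum over $\gamma$, and with it $\Delta_\phi(t;a)$, by $O_b(1+|Z(t;b)|)$. Since $|s-\rho|\ge|s_1-\rho|/b$, the second gives the same bound for $Z(t;a)$.
\end{proof}

We deduce the main results by duality. Let $\nu\le K\mu_k$ be a probability measure and put $r=\lceil2+\log K\rceil$. Given $a_j$ and $\Phi_j$, take
$$c_j:=\int\Phi_j(V(t;a_j))\,d\nu(t)-\E\,\Phi_j(\G),$$
and let $S$ be the sum in Proposition \ref{khintchine}. Summing over the same range of $j$, we have
$$\sum_jc_j^2=\int S\,d\nu\le K^{1/r}\|S\|_r\ll r^{(B+1)/2}\Big(\sum_jc_j^2\Big)^{1/2}.$$
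As the $a_j$ and $\Phi_j$ were arbitrary, it follows that
\begin{equation}\label{duality}
\sum_{C_0\log r\le j\le\log L}\ \sup_{a\in\mathcal I_j,\ \Phi\in\mathcal F_B}\bigg|\int\Phi(V(t;a))\,d\nu(t)-\E\,\Phi(\G)\bigg|^2\ll r^{B+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmzeros}]
Apply \eqref{duality} with $V=\Delta_\phi$ and $B=0$. Since $d_\nu\le2$, the terms $j<C_0\log r$ contribute $O(\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmoments}]
Apply \eqref{duality} with $V=Z$, $\nu=\mu_k$, $r=2$ and $B=\lceil2h-1\rceil$. The function $|y|^{2h}$ is a constant multiple of an element of $\mathcal F_B$, and the $O(1)$ omitted terms are bounded by Lemma \ref{lemmabounded}. It remains to note that
$$\int|Z(t;a)|^{2h}d\mu_k(t)=\Big(\frac aL\Big)^{2h}\frac{I_{k,h}(a;T)}{M_k(T)},\qquad\E\big|{-k}+\tfrac12\mathcal N\big|^{2h}=c(k,h).$$
The second identity is the classical formula for the moments of the Rice distribution.
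\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdensity}]
The same argument with $V=\Delta_\phi$ and $\Phi(y)=y^m$ proves \eqref{zeromoments}.

By Lemma \ref{lemmabounded}, the measures $(1+x^2)^{-1}dW_{k,T}(x)$ have bounded mass. So along a subsequence they converge vaguely, and $W_{k,T}\to W$ against all Schwartz functions. For each fixed $a$, along this subsequence,
$$\int\Delta_\phi(t;a)\,d\mu_k(t)\longrightarrow D(a):=\int_\R\phi(x/a)\,(dW(x)-dx).$$
We pass to the limit in any finite part of \eqref{zeromoments} with $m=1$, at arbitrary points $a_j\in\mathcal I_j$. This gives
$$\sum_{j\ge0}\ \sup_{a\in\mathcal I_j}|D(a)+k\phi(0)|^2<\infty,$$
and so $D(a)\to-k\phi(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlevel}]
Proposition \ref{upperbound} with $Q=1$ gives $M_k(T)\ll TL^{k^2}$. Hence every measurable $E\subset\mathcal L_k$ satisfies
\begin{equation}\label{comparison}
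\meas E\le L^{-2k^2}M_k(T)\,\mu_k(E)\ll TL^{-k^2}\mu_k(E).
\end{equation}
By \eqref{level}, the uniform measure on $\mathcal L_k$ is therefore at most $K\mu_k$ with $K\ll\sqrt{\log L}$. Part (1) follows from Theorem \ref{thmzeros}.

For part (2), apply Proposition \ref{khintchine} with $B=0$, $c_j=1$, $a_j=e^j$, $\Phi_j=\Phi-\Phi(0)$ and $r=\lceil\delta\log L\rceil$. The terms $j<C_0\log r$ alter the average by $o(1)$. By Markov's inequality, the set where the stated bound fails has $\mu_k$-measure at most
$$\bigg(\frac{C\sqrt{r\log L}}{\eta\log L}\bigg)^r\le e^{-r}\le L^{-\delta}$$
if $\delta$ is small enough. We conclude by \eqref{comparison}.
\end{proof}

\end{document}
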